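\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\title{Hamilton-Jacobi equations and large deviations for population dynamics with arbitrary jumps at the boundary}
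\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rescaled population processes on the orthant whose jump rates vary in space and may be discontinuous at the boundary. For the associated Hamilton-Jacobi equations we give a necessary and sufficient condition for the comparison principle. The condition holds if each discontinuous reaction consumes a single individual, whatever it produces. This removes the restriction to perpendicular jumps in a theorem of Kraaij and Mah\'e.

The condition fails for the reaction $A+B\to C$, and so does the usual formula for the rate function. We show that, under a communication condition, the large deviation principle nevertheless holds for arbitrary jumps, and we identify its Lagrangian.
\end{abstract}

\section{Introduction}

Interacting species, chemical reactions and queueing networks are commonly described by Markov jump processes on $\bN^d$. For the process $X_n$ rescaled by a large parameter $n$, one expects that
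\[
\PR[X_n\approx\gamma]\approx\exp\Big\{-n\Big(I_0(\gamma(0))+\int_0^\infty\cL(\gamma(t),\dot\gamma(t))\,\dd t\Big)\Big\}.
\]
The difficulty lies at the boundary of the orthant. A reaction cannot consume an individual that is not there, so its rate either tends to zero or is switched off abruptly.

Rates that tend to zero continuously are treated in \cite{SW,AAPR}. Rates that are switched off have mostly been studied when they are \emph{constant on each face}. In that setting Dupuis, Ishii and Soner \cite{DIS} used viscosity solutions for Jackson networks. Dupuis and Ellis \cite{DE} and Ignatiouk-Robert \cite{IR01,IR05} obtained the large deviation principle for general jumps. The explicit upper bound of \cite{DEW} is sharp for Jackson networks \cite{AD}, but not in general; see the introduction of \cite{IR05}.

Kraaij and Mah\'e \cite{KM} allow rates that are both spatially inhomogeneous and discontinuous. They take the maximum $\cH_\dagger$ and the minimum $\cH_\ddagger$ of the Hamiltonians of the faces that meet at a point, and derive the large deviation principle from a comparison principle for this pair. Their proof requires the discontinuous jumps to be \emph{perpendicular to the boundary}. In \cite[Section 3.4]{KM} they ask for a comparison principle that combines inhomogeneous rates with non-perpendicular jumps. For comparison results on other boundary problems with corners, see \cite{BC,IK,DFKN}.

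We answer their question, and we also treat the models for which the answer is negative. Our results are phrased in terms of three effective Hamiltonians $\cH^-\le\oH\le\cH^+$.
\begin{enumerate}[(1)]
\item In the presence of immigration and harvesting, the comparison principle holds \emph{if and only if} $\cH^-=\cH^+$ (Theorem \ref{thm:criterion}).
\item This equality holds if no reaction removes more than one individual from the species that are close to extinction (Theorem \ref{thm:single}). The products of the reactions are arbitrary, and the rates need only be continuous.
\item Add one jump $\xi$ with entries at least $-1$ to immigration and harvesting. The comparison principle holds for all rates exactly when $\xi$ has at most one negative entry or $\xi=-e_i-e_j$ (Theorem \ref{thm:class}).
\item The large deviation principle holds with no restriction on the directions of the jumps. Its Lagrangian is the Legendre transform of $\oH$ (Theorem \ref{thm:LDP}).
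\end{enumerate}
Result (4) contains both \cite[Theorem 3.14]{KM} and \cite[Theorem 3]{IR05}. It also allows boundary layers of any fixed width, and species that are not harvested.

Several ideas come from earlier work. For rates that are constant on faces, $\oH$ corresponds to the convergence parameter of \cite{IR01,IR05}, and our local estimates adapt that method. Shifting paths away from vanishing rates is done in \cite{SW,AAPR}. We use tangential regularization and induction over strata as in \cite{BC}, and a blow-up in the spirit of \cite{LS}. A one-dimensional analogue of (1) is in \cite[Section 7]{IM}. Behind (2) is the observation of \cite{AD} that a tilted Jackson network again has a reflection matrix of Harrison-Reiman type \cite{HR}.

Section \ref{sec:prelim} introduces the Hamiltonians, and Section \ref{sec:results} states the results for jump processes. We study the comparison principle in Section \ref{sec:HJ} and prove the large deviation principle in Section \ref{sec:LDP}. The remaining proofs are in Section \ref{sec:examples}.

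\section{Preliminaries}\label{sec:prelim}

\subsection{General preliminaries}

Let $E=[0,\infty)^d$ and $\bN=\{0,1,\dots\}$. For a vector $x$, let $J(x)$ be the set of indices $i$ with $x_i=0$. For $K\subseteq\{1,\dots,d\}$ we write $x_K=(x_i)_{i\in K}$ and $e_K=\sum_{i\in K}e_i$, and we identify $\bR^K$ with the vectors supported on $K$. The set $E_K=\{x\in E: x_K=0\}$ is a \emph{face}, and $\{x\in E:J(x)=K\}$ is a \emph{stratum}. Each stratum carries its own Lebesgue measure, which for $\{0\}$ is the point mass.

We write $D^+u(x)$ for the set of gradients $\nabla f(x)$ of $C^1$ functions such that $u-f$ has a local maximum at $x$, relative to the domain of $u$. The set $D^-u(x)$ is defined with local minima. The letter $C$ denotes constants that may change from line to line.

\subsection{Generating sets of Hamiltonians}

\begin{definition}
A \emph{generating set} consists of continuous maps $\cH_K:E_K\times\bR^d\to\bR$, $K\subseteq\{1,\dots,d\}$, that are convex in $p$ and non-decreasing in $p_i$ for $i\in K$. We set
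\[
\cH_\dagger(x,p)=\max_{K\subseteq J(x)}\cH_K(x,p),\qquad \cH_\ddagger(x,p)=\min_{K\subseteq J(x)}\cH_K(x,p),
\]
and $\cL_\dagger(x,v)=\sup_p\{p\cdot v-\cH_\dagger(x,p)\}$. A \emph{containment function} is a $C^2$ function $\Upsilon\ge0$ with compact sublevel sets such that $\cH_\dagger(x,\nabla\Upsilon(x))\le c_\Upsilon$ on $E$ for some $c_\Upsilon\ge0$.
\end{definition}

\begin{definition}
Let $\lambda>0$ and $h\in C_b(E)$. A \emph{subsolution} is a bounded upper semi-continuous $u$ with $u(x)-\lambda\cH_\dagger(x,p)\le h(x)$ for all $x\in E$ and $p\in D^+u(x)$. A \emph{supersolution} is a bounded lower semi-continuous $v$ with $v(x)-\lambda\cH_\ddagger(x,p)\ge h(x)$ for all $x\in E$ and $p\in D^-v(x)$. The \emph{comparison principle} holds if $u\le v$ for all such $\lambda,h,u,v$.
\end{definition}

\begin{remark}
In \cite{KM} the inequalities are required along some sequence that globally optimizes $u-f$ or $v-f$, for $f\in C_c^2(E)$. Our results hold for that definition as well.

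Indeed, let $u-g$ have a local maximum $0$ at $x$, with $g\in C^2$. Take $f=\chi\cdot(g+|\cdot-x|^2-A)$, where $\chi$ is a cut-off around $x$ and $A>\|u\|_\infty$. Every maximizing sequence of $u-f$ satisfies $x_k\to x$ and $u(x_k)\to u(x)$. As $\cH_\dagger$ is upper semi-continuous, our inequality follows, and it extends to $g\in C^1$ by approximation. Supersolutions are treated likewise. The converse implication is clear for functions that are constant outside a compact set, and our counterexamples are of this kind.
\end{remark}

\subsection{Two effective Hamiltonians}

\begin{definition}
Let $x\in E$, $J=J(x)$ and $p\in\bR^d$. A \emph{$c$-profile} at $(x,p)$ is a Lipschitz function $w:[0,\infty)^J\to\bR$ such that
\[
\min_{K\subseteq J(z)}\cH_K(x,p+\nu)\le c\qquad\text{for all }z\in[0,\infty)^J,\ \nu\in D^-w(z).
\]
We define
\[
\cH^-(x,p)=\inf\{c:\text{there is a $c$-profile at }(x,p)\},\qquad \cH^+(x,p)=\inf_{\nu\in\bR^J}\cH_\dagger(x,p+\nu).
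\]
\end{definition}

Neither function depends on $p_J$, and both equal $\cH_\emptyset$ in the interior. Taking $w$ linear and $K=J(z)$ shows that $\cH^-\le\cH^+$. The function $\cH^+$ is convex in $p$, and its Legendre transform equals $\cL_\dagger(x,v)$ when $v_J=0$.

\section{Large deviations for interacting species}\label{sec:results}

\subsection{A large deviation principle for arbitrary jumps}

Let $\cT\subseteq\bZ^d$ be finite. Let $Q_n$ be a non-explosive Markov process on $\bN^d$ that jumps from $q$ to $q+\xi$, $\xi\in\cT$, at rate $n\,r^n_\xi(q)$. This rate is zero if $q+\xi\notin\bN^d$. Put $X_n=Q_n/n$.

We fix a set $S$ of species, possibly empty, whose absence causes no discontinuity but may cause rates to vanish. Write $U=\{x\in E: x_i>0\text{ for all }i\in S\}$.

\begin{condition}\label{cond:model}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Convergence.} There are an integer $R\ge1$ and numbers $r_\xi(x,z)$, for $x\in E$ and $z\in\bN^{J(x)}$, that depend on $z$ only through $(z_i\wedge R)_i$, such that for every $x$
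\begin{equation}\label{eq:conv}
r^n_\xi(q)-r_\xi(x,q_{J(x)})\to0\qquad\text{as }n\to\infty,\ q/n\to x.
\end{equation}
With $J=J(x)$, the \emph{frozen walk} at $x$ is the process on $\bN^J\times\bZ^{J^c}$ with rates $r_\xi(x,q_J)$.
\item \emph{Growth.} There is a $C^2$ function $\Upsilon\ge0$ with compact sublevel sets such that $\sum_\xi r_\xi(x,z)[e^{\xi\cdot\nabla\Upsilon(x)}-1]\le c_\Upsilon$ for all $x,z$ and some $c_\Upsilon\ge0$.
\item \emph{Communication.} For each $x\in U$ there is an $N$ such that the frozen walk can pass from any site to any neighbouring site in at most $N$ jumps.
\item \emph{The species in $S$.} The rates $r_\xi(x,z)$ do not depend on $z_i$ for $i\in S$. For each compact $B\subseteq E$ there is a $\kappa>0$ with $r_\xi(x+\delta e_S,z)\ge\kappa\, r_\xi(x,z)$ for all $\xi$, $z$, $x\in B$ and $0<\delta<\kappa$.
\end{enumerate}
We say that $S$ \emph{has immigration} if $r_{e_i}(x,z)>0$ for all $i\in S$ and all $x,z$.
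\end{condition}

For $S=\emptyset$, both (d) and immigration are void. Part (b) holds with $\Upsilon=\log\log(e+|x|_1)$ if the jumps that increase $|x|_1$ have rates $O(|x|\log|x|)$ at infinity.

By \eqref{eq:conv}, for $z\in\bN^K$ the map $x\mapsto r_\xi(x,z)$ is continuous on $E_K$, if the missing entries of $z$ are set equal to $R$. When $R=1$ we therefore obtain a generating set
\begin{equation}\label{eq:HK}
\cH_K(x,p)=\sum_\xi r_\xi(x,z)\big[e^{p\cdot\xi}-1\big],\qquad z\in\bN^{J(x)},\ J(z)=K.
\end{equation}
For any $R$, and with $J=J(x)$, we define
\begin{equation}\label{eq:cell}
\oH(x,p)=\inf_\phi\,\sup_{z\in\bN^J}\,\sum_\xi r_\xi(x,z)\Big[e^{p\cdot\xi+\phi(z+\xi_J)-\phi(z)}-1\Big].
\end{equation}
The infimum runs over all $\phi:\bN^J\to\bR$ with bounded increments, which we call \emph{correctors}. Terms with rate zero are omitted. Put
\[
\cL(x,v)=\sup_p\big\{p\cdot v-\oH(x,p)\big\}.
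\]
This function is non-negative, and it is lower semi-continuous on each stratum. Only velocities with $v_J=0$ matter, since $\dot\gamma_i(t)=0$ whenever $t>0$, $\gamma_i(t)=0$ and the derivative exists.

\begin{theorem}\label{thm:LDP}
Assume Condition \ref{cond:model}. Let $X_n(0)$ satisfy the large deviation principle with speed $n$ and good rate function $I_0$. Suppose that $S$ has immigration or that $\{I_0<\infty\}\subseteq U$. Then $X_n$ satisfies the large deviation principle on $D_E(\bR^+)$ with speed $n$ and good rate function
\[
I(\gamma)=\begin{cases}I_0(\gamma(0))+\int_0^\infty\cL(\gamma(t),\dot\gamma(t))\,\dd t&\text{if $\gamma$ is locally absolutely continuous},\\ \infty&\text{otherwise}.\end{cases}
\]
\end{theorem}

\subsection{Reactions that consume one individual at a time}

\begin{condition}\label{cond:single}
We have $r_\xi(x,z)=r_\xi(x)\mathbf 1\{z+\xi_{J(x)}\ge0\}$, where the functions $r_\xi$ are continuous and
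\[
r_\xi(x)=0\qquad\text{whenever}\quad\sum_{i\in J(x)}\max(-\xi_i,0)\ge2.
\]
\end{condition}

\begin{theorem}\label{thm:single}
Assume Conditions \ref{cond:model} and \ref{cond:single}.
\begin{enumerate}[(a)]
\item If $S$ has immigration, the comparison principle holds for \eqref{eq:HK}.
\item We have $\oH=\cH^+$. Hence $\cL$ can be replaced in Theorem \ref{thm:LDP} by the Legendre transform $\cL_\dagger$ of
\[
\cH_\dagger(x,p)=\sum_{\xi:\,\xi_{J(x)}\ge0}r_\xi(x)\big[e^{p\cdot\xi}-1\big]+\sum_{i\in J(x)}\Big(\sum_{\xi:\,\xi_i<0}r_\xi(x)\big[e^{p\cdot\xi}-1\big]\Big)^+.
\]
\end{enumerate}
\end{theorem}

\begin{example}
The models of \cite[Theorem 3.14]{KM} satisfy both conditions with $S=\emptyset$. One may now add saturated predation, that is, a jump $(-1,1)$ at a rate that stays positive until the last prey is gone. More generally, one may add any discontinuous jump that replaces one individual by a fixed collection of others.

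Open Jackson networks with bounded, continuous, state-dependent rates are also covered. Here we need, at every $x$, that service rates are positive and that each node can be reached from the outside and can reach it.
\end{example}

\subsection{The failure of the comparison principle}

The next result determines which single reactions can be added to immigration and harvesting. We take entries at least $-1$, since otherwise the rates are not determined by the face and \eqref{eq:HK} is not available.

\begin{theorem}\label{thm:class}
Let $\xi\in\bZ^d$ have entries at least $-1$, and let $\cT=\{\xi,\pm e_1,\dots,\pm e_d\}$. For $\zeta\in\cT$ let $r^n_\zeta(q)=r_\zeta(q/n)\mathbf 1\{q+\zeta\ge0\}$, with $r_\zeta$ bounded, continuous and strictly positive.
\begin{enumerate}[(a)]
\item If $\xi$ has at most one negative entry, or if $\xi=-e_i-e_j$, then the comparison principle holds and $\oH=\cH^+$.
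\item For every other $\xi$, the comparison principle fails when all $r_\zeta$ equal $1$. In this case Theorem \ref{thm:LDP} becomes false if $\cL$ is replaced by $\cL_\dagger$.
\end{enumerate}
\end{theorem}

An instance of (b) is $\xi=(-1,-1,1)$, the reaction $A+B\to C$.

\subsection{Discussion of the hypotheses}

Some assumption on leaving the boundary is needed in Theorem \ref{thm:LDP}, as the Yule process started at zero shows \cite[Section 3.2]{KM}. For continuous rates, \cite{AAPR} gives escape conditions that are weaker than immigration. Our communication condition excludes conservation laws and the one-directional models of \cite[Section 3.1]{KM}. Outside Theorems \ref{thm:single} and \ref{thm:class}(a), we do not claim a closed formula for $\oH$ or $\cH^-$.

\section{A criterion for the comparison principle}\label{sec:HJ}

In this section $\{\cH_K\}$ is any generating set, and $S$ and $U$ are as above.

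\begin{condition}\label{cond:HJ}
There is a containment function, and the following hold.
\begin{enumerate}[(a)]
\item For $x\in U$ we have $\cH_\emptyset(x,p)\to\infty$ as $|p|\to\infty$.
\item For $x\in U\cap\partial E$ and $p\in\bR^d$ we have $\sup_{\nu\in\bR^{J(x)}}\cH_\ddagger(x,p+\nu)=\infty$.
\item If $S\ne\emptyset$, let $B\subseteq E$ be compact and $\theta\in(0,1)$. Then $p\cdot e_S$ is bounded above on each sublevel set of $\cH_\ddagger$ in $B\times\bR^d$. Moreover,
\[
\cH_\dagger(x,\theta p)\le\theta\,\cH_\dagger(x+\delta e_S,p)+\omega(\delta)\qquad\text{on }B\times\bR^d,
\]
where $0\le\omega(\delta)\to0$ as $\delta\downarrow0$.
\end{enumerate}
\end{condition}

By convexity and continuity, the growth in (a) is at least linear and is locally uniform in $x$. It follows that the restriction of $\cH^+$ to the stratum of $K$ extends continuously to $(E_K\cap U)\times\bR^d$.

\begin{theorem}\label{thm:criterion}
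Assume Condition \ref{cond:HJ}.
\begin{enumerate}[(a)]
\item If $\cH^-=\cH^+$ on $U\times\bR^d$, then the comparison principle holds.
\item The converse is true if $\cH_K(\cdot,0)=0$ for all $K$ and if, for all $x\in U$, $K\subseteq J(x)$ and $i\in J(x)\setminus K$, there are $b,C>0$ with
\begin{equation}\label{eq:harvest}
\cH_K(x,p)\ge b\,e^{-p_i}-C(1+|p|)\qquad\text{for all }p.
\end{equation}
\end{enumerate}
\end{theorem}

For the Hamiltonians \eqref{eq:HK}, Condition \ref{cond:HJ} with $S=\emptyset$ and the hypotheses of (b) hold whenever every species has immigration and harvesting.

\subsection{Properties of supersolutions}

In the next two lemmas, $v$ is a supersolution and Condition \ref{cond:HJ} is in force.

\begin{lemma}\label{lem:lip}
The function $v$ is locally Lipschitz on $U$, and $\limsup_{\delta\downarrow0}v(x+\delta e_S)\le v(x)$ for all $x\in E$.
\end{lemma}

\begin{proof}
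Suppose that $P\cdot a\le M$ for all $P\in D^-v(y)$ and all $y$ near a segment $[x,x+a]\subseteq E$. We claim that $v(x+a)\le v(x)+M$. For $M'>M$, minimize
\[
v(y)+k|y-x-ta|^2-M't\qquad\text{over }y\in E,\ t\in[0,1].
\]
At a minimizer, $P=-2k(y-x-ta)$ lies in $D^-v(y)$. For large $k$ the derivative in $t$ is therefore $P\cdot a-M'<0$, so $t=1$ and $v(y)\le v(x)+M'$. As $k\to\infty$ we have $y\to x+a$, and lower semi-continuity proves the claim.

Since $v-h$ is bounded, the claim and Condition \ref{cond:HJ}(c) give the second assertion. With Condition \ref{cond:HJ}(a), the claim shows that the restriction of $v$ to the interior of $E$ extends to a locally Lipschitz function $\tilde v\ge v$ on $U$.

Suppose that $v(x)<\tilde v(x)$, and choose such an $x\in U$ with $J=J(x)$ minimal. For large $k$, the function $v+k|\cdot-x|^2$ attains its minimum over $E_J$ at a point $y$ with $J(y)=J$ and $v(y)\le v(x)<\tilde v(y)$. Near $y$ and outside $E_J$ we have $v=\tilde v$, by minimality. Hence $-2k(y-x)+\nu\in D^-v(y)$ for every $\nu\in\bR^J$. This contradicts Condition \ref{cond:HJ}(b).
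\end{proof}

\begin{lemma}\label{lem:tangential}
Suppose that the restriction of $v$ to the stratum of $x\in U$ is differentiable at $x$, with gradient $p$. Then $\cH^-(x,p)\le c:=(v(x)-h(x))/\lambda$.
\end{lemma}

\begin{proof}
Let $J=J(x)$ and write $y=(y',z)\in\bR^{J^c}\times[0,\infty)^J$. Along a subsequence, $k[v(x+y/k)-v(x)]$ converges locally uniformly to a Lipschitz function $V$ with $V(y',0)=p\cdot y'$. Strict local minima persist under uniform approximation, and points near $z$ have their zero coordinates in $J(z)$. Therefore
\begin{equation}\label{eq:blowup}
\min_{K\subseteq J(z)}\cH_K(x,P)\le c\qquad\text{for }P\in D^-V(y',z).
\end{equation}
The function $w(z)=\inf_{y'}[V(y',z)-p\cdot y']$ is finite and Lipschitz. Let $w-f$ have a strict local minimum at $z_0$. For small $\eta>0$, the function
\[
V(y',z)-p\cdot y'+\eta\sqrt{1+|y'|^2}-f(z)
\]
has a local minimum at a point $(y'_\eta,z_\eta)$, with $z_\eta\to z_0$ as $\eta\downarrow0$. Applying \eqref{eq:blowup} there and letting $\eta\downarrow0$ shows that $w$ is a $c$-profile.
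\end{proof}

\subsection{Sufficiency of the criterion}

Call a Lipschitz function $W$ \emph{$c$-admissible} on a relatively open subset of $U$ if $\cH^+(y,\nabla W(y))\le c$ at almost every point $y$ of each stratum in this set. The gradient is taken along the stratum. The following lemma allows us to use such functions as test functions.

\begin{lemma}\label{lem:test}
Let $W$ be $c$-admissible near $x\in U$. Let $u:E\to[-\infty,\infty)$ be upper semi-continuous, and suppose that $u-W$ has a finite local maximum at $x$. Then there are $y_k\to x$ and $P_k\in D^+u(y_k)$ with $u(y_k)\to u(x)$ and $\limsup_k\cH_\dagger(y_k,P_k)\le c$.
\end{lemma}

\begin{proof}
We use induction on the size of $J=J(x)$, and write $y=(y',z)$ with $z=y_J$.

We start with a reduction. Let $\eta>0$. Suppose that $W_k\to W$ uniformly on a neighbourhood of $x$ on which the $W_k$ are equi-Lipschitz and $(c+\eta)$-admissible. Then the functions $\widetilde W_k=W_k+|\cdot-x|^2$ are $(c+2\eta)$-admissible on a fixed smaller neighbourhood. Moreover, $u-\widetilde W_k$ has local maxima $x_k\to x$ with $u(x_k)\to u(x)$. If this can be arranged for every $\eta$, it suffices to prove the lemma for $(\widetilde W_k,x_k,c+2\eta)$ with $k$ large. When $J(x_k)\ne J$, this is the induction hypothesis. So we may assume that $J(x_k)=J$.

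\emph{Step 1.} Let $W_k$ be mollifications of $W$ in the variable $y'$. Small translations in $y'$ preserve the strata near $x$. By Jensen's inequality and the continuity of $\cH^+$ up to the closure of each stratum, $W_k$ is $(c+\eta)$-admissible for large $k$. By the reduction, we may assume from now on that $W(\cdot,0)$ is smooth.

\emph{Step 2.} By continuity, $\cH^+(x,\nabla W(x))\le c$. Choose $\nu\in\bR^J$ such that $g(y)=W(y',0)+\nu\cdot z$ satisfies $\cH_\dagger(x,\nabla g(x))\le c$. Then $\cH_\dagger(y,\nabla g(y))\le c+\eta/2$ near $x$. Also $|g-W|\le C|z|$.

Take smooth cut-offs $\chi_k(z)\in[0,1]$ that equal $1$ near $0$, vanish for $|z|\ge1/k$, and satisfy $|z|\,|\nabla\chi_k(z)|\le1/k$. Slowly varying functions of $\log|z|$ have these properties. Put $W_k=\chi_kg+(1-\chi_k)W$. Along each stratum,
\[
\nabla W_k=\chi_k\nabla g+(1-\chi_k)\nabla W+O(1/k).
\]
By convexity, $W_k$ is $(c+\eta)$-admissible for large $k$, so the reduction applies again. As $J(x_k)=J$, we have $W_k=g$ near $x_k$. Thus $P_k=\nabla g(x_k)+2(x_k-x)$ lies in $D^+u(x_k)$, and $\cH_\dagger(x_k,P_k)\le c+2\eta$ for large $k$.
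\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(a)]
Let $u$ be a subsolution and $v$ a supersolution. By Lemmas \ref{lem:lip} and \ref{lem:tangential}, Rademacher's theorem and $\cH^-=\cH^+$, the function $v$ is $c$-admissible near $y\in U$ for every $c>(v-h)(y)/\lambda$.

Fix $\eps,\theta,\delta\in(0,1)$. If $S=\emptyset$, take $\theta=1$ and $\omega=0$ instead. Let $\kappa=(1-\eps)\theta$. The function
\[
\Phi(x)=u(x)-\eps\Upsilon(x)-\kappa\, v(x+\delta e_S)
\]
attains its maximum at a point $x_\delta$ in a compact set that does not depend on $\delta$. Let $\hat u(y)=\kappa^{-1}(u-\eps\Upsilon)(y-\delta e_S)$ on $E+\delta e_S$, and $\hat u=-\infty$ elsewhere. Then $\hat u-v$ is maximal at $y_\delta=x_\delta+\delta e_S\in U$.

Lemma \ref{lem:test} yields $y_k\to y_\delta$ and $P_k\in D^+\hat u(y_k)$ with $\limsup_k\cH_\dagger(y_k,P_k)\le(v-h)(y_\delta)/\lambda$. For $x_k=y_k-\delta e_S$ we have $u(x_k)\to u(x_\delta)$ and $\kappa P_k+\eps\nabla\Upsilon(x_k)\in D^+u(x_k)$. By convexity and Condition \ref{cond:HJ}(c),
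\[
\frac{(u-h)(x_k)}{\lambda}\le(1-\eps)\cH_\dagger(x_k,\theta P_k)+\eps c_\Upsilon\le\kappa\,\cH_\dagger(y_k,P_k)+\omega(\delta)+\eps c_\Upsilon.
\]
Hence $\sup\Phi\le h(x_\delta)-\kappa h(y_\delta)+\lambda\omega(\delta)+\lambda\eps c_\Upsilon$. Letting $\delta\downarrow0$ and using Lemma \ref{lem:lip}, we obtain for every $x\in E$
\[
u(x)-\eps\Upsilon(x)-\kappa v(x)\le(1-\kappa)\|h\|_\infty+\lambda\eps c_\Upsilon.
\]
Now let $\eps\to0$ and $\theta\to1$.
\end{proof}

\subsection{Necessity of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(b)]
Suppose that $\cH^-(x,p)<c_0<c_1<c_2<\cH^+(x,p)$, where $x\in U$, $J=J(x)$ and $p_J=0$. Let $w$ be a $c_0$-profile. Choose $h$ Lipschitz with compact support, such that $h(y)=p\cdot y+w(y_J)$ near $x$.

\emph{Step 1.} We show that for a small closed ball $B$ around $x$, all $y\in B\cap E$ and all small $s\in\bR^d$,
\begin{equation}\label{eq:robust}
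\cH_\ddagger(y,P+s)\le c_1\ \text{ for }P\in D^-h(y),\qquad \cH^+(y,p+s)\ge c_2\ \text{ if }y\in E_J.
\end{equation}
The second inequality follows from continuity. For the first, note that $P=p+\nu$ with $\nu\in D^-w(y_J)$. Let $M$ exceed the Lipschitz constant of $w$, and put $\tilde\nu_i=\max(\nu_i,-M)$. Then $|\tilde\nu|_\infty\le M$, and $A=\{i:\nu_i<-M\}$ is contained in $J(y)$. If $\pi$ sets the coordinates in $A$ to zero, then $w(z)\ge w(\pi z)-M\sum_{i\in A}z_i$. This shows that $\tilde\nu\in D^-w(y_J)$.

So $\cH_K(x,p+\tilde\nu)\le c_0$ for some $K\subseteq J(y)$. If $M$ was chosen large enough, \eqref{eq:harvest} forces $A\subseteq K$. Monotonicity and uniform continuity on compact sets then give
\[
\cH_K(y,p+\nu+s)\le\cH_K(y,p+\tilde\nu+s)\le c_1.
\]

\emph{Step 2.} Choose $C\ge|c_1|+|c_2|$ such that $\cH_\emptyset\ge-C$ on $(B\cap E)\times\bR^d$, and such that $\cH_{J(y)}(y,P)\le C$ for all $y\in E$ and $P\in D^-h(y)$. The latter is possible by monotonicity and $\cH_K(\cdot,0)=0$, because $h$ is Lipschitz with compact support.

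Take smooth functions $\chi_1\ge c_1$ and $\chi_2\le c_2$ with $\chi_i(x)=c_i$, and with $\chi_1=C$ and $\chi_2=-C$ outside $B$. Set $v=h+\lambda\chi_1$. Set $u=h+\lambda\chi_2$ on $B\cap E_J$, and elsewhere let $u$ be a constant below these values and below $\inf h$. Take $\lambda$ so small that \eqref{eq:robust} applies to $s=\lambda\nabla\chi_i(y)$. Then $v$ is a supersolution.

To see that $u$ is a subsolution, let $P\in D^+u(y)$. If $y\in E_J$ is interior to $B$, then $P$ and $p+\lambda\nabla\chi_2(y)$ agree on $J^c$, so $\cH_\dagger(y,P)\ge c_2\ge\chi_2(y)$. If $y\in E_J\cap\partial B$, then $\cH_\dagger(y,P)\ge-C=\chi_2(y)$. At all other points $P\in[0,\infty)^{J(y)}$, so $\lambda\cH_\dagger(y,P)\ge0\ge(u-h)(y)$.

Since $u(x)-v(x)=\lambda(c_2-c_1)>0$, the comparison principle fails.
\end{proof}

\subsection{Hamiltonians with an additive structure}

\begin{proposition}\label{prop:additive}
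Fix $x\in E$ and $p\in\bR^d$, and let $J=J(x)$. Suppose that
\[
\cH_K(x,p+\nu)=g_0(\nu)+\sum_{i\in J\setminus K}g_i(\nu),\qquad K\subseteq J,\ \nu\in\bR^J,
\]
where each $g_i$, $i\in J$, is convex and is non-decreasing in $\nu_j$ for $j\ne i$. Suppose that $\cH_\emptyset(x,p+\nu)\to\infty$ as $|\nu|\to\infty$. Then $\cH^-(x,p)=\cH^+(x,p)$.
\end{proposition}

Together with Theorem \ref{thm:criterion}(a), the choice $g_i=b_i(x)[e^{-p_i-\nu_i}-1]$ recovers \cite[Theorem 4.16]{KM}.

\begin{proof}
We may assume $J\neq\emptyset$. Let $w$ be a $c$-profile with Lipschitz constant $M$. For small $\eps>0$, the convex function
\[
F_\eps(\nu)=g_0(\nu)+\eps\sum_{i\in J}\nu_i+\sum_{i\in J}g_i(\nu)^+
\]
has a minimizer $\nu^*$, and $\min F_\eps\to\min F_0=\cH^+(x,p)$ as $\eps\downarrow0$. It suffices to prove that $\min F_\eps\le c+\eps dM$.

\emph{Step 1: new coordinates.} Since $0\in\partial F_\eps(\nu^*)$, there are $b\in\partial g_0(\nu^*)+\eps e_J$, $a_i\in\partial g_i(\nu^*)$ and $\rho_i\in[0,1]$ with
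\begin{equation}\label{eq:balance}
b+\sum_i\rho_ia_i=0,\qquad\rho_ig_i(\nu^*)=g_i(\nu^*)^+.
\end{equation}
The function $g_0=\cH_J(x,p+\cdot)$ is non-decreasing, so $b_j>0$. The entries $a_{ij}$ of $a_i$ are non-negative for $j\ne i$. By \eqref{eq:balance},
\[
\alpha_j:=-\rho_ja_{jj}>\sum_{i\ne j}\rho_ia_{ij}\ge0.
\]
In particular $\rho_j>0$. The equation $z=-\sum_i\rho_iy_ia_i$ thus reads $z_j=\alpha_j(y-\Pi y)_j$, where $\Pi$ is a non-negative matrix with row sums at most some $\kappa<1$. It defines a linear bijection $z\mapsto y$. For $z\ge0$ the Neumann series gives $y\ge0$, and
\begin{equation}\label{eq:face}
y_j\le\kappa|y|_\infty\qquad\text{if }z_j=0.
\end{equation}

\emph{Step 2: a test function.} For an integer $N\ge2$, let
\[
f(z)=\nu^*\cdot z+\sum_i\rho_ig_i(\nu^*)y_i-\sum_iy_i^N.
\]
As $w$ is Lipschitz, $w-f$ attains its minimum at some $z\ge0$. Comparing $z$ with $sz$ as $s\uparrow1$ gives $N|y|_\infty^{N-1}\le C$, with $C$ independent of $N$. Put $\nu=\nabla f(z)$. Differentiating $f$ in the direction $a_i$ yields
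\[
t_i:=g_i(\nu^*)+a_i\cdot(\nu-\nu^*)=Ny_i^{N-1}/\rho_i\ge0.
\]
By convexity, $g_i(\nu)\ge t_i$. By convexity and \eqref{eq:balance},
\[
g_0(\nu)+\eps\sum_i\nu_i\ge F_\eps(\nu^*)-\sum_i\rho_it_i.
\]
Since $\nu\in D^-w(z)$, we have $\nu_i\le M$ for all $i$, and $\cH_K(x,p+\nu)\le c$ for some $K\subseteq J(z)$. Using \eqref{eq:face} for the indices in $K$, we find
\[
c+\eps dM\ge F_\eps(\nu^*)+\sum_{i\in J\setminus K}(1-\rho_i)t_i-\sum_{i\in K}Ny_i^{N-1}\ge\min F_\eps-dC\kappa^{N-1}.
\]
Let $N\to\infty$.
\end{proof}

\section{Proof of the large deviation principle}\label{sec:LDP}

In view of Theorem \ref{thm:class}(b), we cannot rely on the comparison principle. Instead we differentiate the cost of following a path with respect to time. This avoids the approximation by piecewise linear paths in \cite{DE,IR05}.

We assume Condition \ref{cond:model} and fix $T>0$. For continuous $\gamma:[0,T]\to E$, let $A(\gamma)=\int_0^T\cL(\gamma,\dot\gamma)\,\dd t$ if $\gamma$ is absolutely continuous, and $A(\gamma)=\infty$ otherwise. We write $\PR_{s,y}$ for the law given $X_n(s)=y\in n^{-1}\bN^d$, and $\|\cdot\|_{s,t}$ for the supremum norm on $[s,t]$.

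\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\gamma:[0,T]\to E$ be continuous, and put
\[
a(s,t)=-\lim_{\delta\downarrow0}\limsup_n\frac1n\log\sup_y\PR_{s,y}\big[\|X_n-\gamma\|_{s,t}\le\delta\big].
\]
Then $a(0,T)\ge A(\gamma)$.
\end{proposition}

\begin{proof}
The function $a$ is non-negative, and by the Markov property it is superadditive over adjacent intervals. We may assume that $a(0,T)<\infty$.

For large $n$, the process $\exp\{p\cdot Q_n(t)-nCe^{C|p|}t\}$ is a supermartingale as long as $X_n$ stays in a fixed compact neighbourhood of the range of $\gamma$. Hence, for all $M>0$,
\[
a(s,t)\ge M|\gamma(t)-\gamma(s)|-Ce^{CM}(t-s).
\]
Summing over disjoint intervals shows that $\gamma$ is absolutely continuous.

Let $\gamma$ be differentiable at $t\in(0,T)$, and put $x=\gamma(t)$ and $J=J(x)$. Given $p$ and $c>\oH(x,p)$, choose a corrector $\phi$ for which the supremum in \eqref{eq:cell} is less than $c$. Since $\phi$ has bounded increments, \eqref{eq:conv} shows that, for large $n$,
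\[
\exp\{p\cdot Q_n(s)+\phi(Q_n(s)_J)-ncs\}
\]
is a supermartingale as long as $X_n$ stays in a fixed neighbourhood of $x$. For small $\tau>0$ it follows that
\[
a(t,t+\tau)\ge p\cdot(\gamma(t+\tau)-\gamma(t))-c\tau-C|\gamma(t+\tau)_J|.
\]
The last term is $o(\tau)$, because $\dot\gamma(t)_J=0$. Thus $\liminf_{\tau\downarrow0}a(t,t+\tau)/\tau\ge\cL(\gamma(t),\dot\gamma(t))$.

By superadditivity, the non-decreasing function $F=a(0,\cdot)$ satisfies $F'\ge\cL(\gamma,\dot\gamma)$ almost everywhere. Therefore $F(T)\ge\int_0^TF'\,\dd t\ge A(\gamma)$.
\end{proof}

\subsection{The lower bound}

We need a rough estimate for arbitrary displacements and a sharp one for short straight segments. Let $\ell(s)=(1+s)\log(e+s)$, which is convex and increasing on $[0,\infty)$.

\begin{lemma}\label{lem:steer}
Let $B\subseteq U$ be a compact box. There is a $C$ such that for large $n$, all lattice points $y,\bar y\in B$ and all $\tau>0$,
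\[
\PR_{0,y}\big[X_n(\tau)=\bar y,\ \|X_n-y\|_{0,\tau}\le|\bar y-y|+C/n\big]\ge\exp\{-nC\tau\,\ell(|\bar y-y|/\tau)\}.
\]
If $S$ has immigration, the same holds for compact boxes $B\subseteq E$, provided that $\bar y-y\in[0,\infty)^S$.
\end{lemma}

\begin{proof}
Join $ny$ to $n\bar y$ by a shortest nearest-neighbour path. By Condition \ref{cond:model}(c), \eqref{eq:conv} and compactness, each step can be realized by a bounded number of jumps of rate at least $cn$, for some $c>0$. In the second case we use the jumps $e_i$, $i\in S$. This gives a sequence of $m\le Cn|\bar y-y|$ jumps along which the total rate is at most $Cn$. The probability of making exactly these jumps in $[0,\tau]$ is at least $e^{-Cn\tau}(cn\tau)^m/m!$. Now use $m!\le m^m$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $x\in U$, $J=J(x)$, $v\in\bR^{J^c}$ and $\beta>0$. For all sufficiently small $\tau>0$ and all $\eta>0$,
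\[
\liminf_n\frac1n\log\PR_{0,\lfloor nx\rfloor/n}\Big[\sup_{t\le\tau}|X_n(t)-x-tv|<\eta\Big]\ge-\tau\big(\cL(x,v)+\beta\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: finite boxes.} Consider the $J$-component of the frozen walk. Let $D_m$ be the set of sites that communicate with $0$ within $\{0,\dots,m\}^J$. These sets increase to $\bN^J$. For $p\in\bR^{J^c}$, define a matrix on $D_m$ by
\[
G_m(p)f(z)=\sum_\xi r_\xi(x,z)\big[e^{p\cdot\xi}f(z+\xi_J)-f(z)\big],\qquad f=0\text{ outside }D_m.
\]
It is irreducible, with non-negative off-diagonal entries. Let $\Lambda_m(p)$ be its Perron eigenvalue, and $f_m>0$ the eigenvector with $f_m(0)=1$. The functions $\Lambda_m$ are smooth and convex, increase with $m$, and are at most $Ce^{C|p|}$. So they converge locally uniformly to a function $\Lambda$.

Fix $p$. The eigenvalue equation gives $f_m(z+\xi_J)\le Cf_m(z)$ whenever $z\in D_m$ and $r_\xi(x,z)>0$, with $C$ independent of $m$ and $z$. By Condition \ref{cond:model}(c), a subsequence of $\log f_m$ converges pointwise to a corrector. For this corrector the sum in \eqref{eq:cell} equals $\Lambda(p)$ at every $z$. Hence $\Lambda(p)\ge\oH(x,p)$.

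For $j\notin J$ and large $m$, the frozen walk can move from $0$ to $\pm e_j$ in at most $N$ jumps with its $J$-component in $D_m$. These closed walks in $D_m$ give $\Lambda_m(p)\ge ce^{|p|_\infty/N}-C$ with $c>0$. So the maximizers of $p\cdot v-\Lambda_m(p)$ exist and remain bounded as $m\to\infty$. Passing to a convergent subsequence, we find $m$ and $p$ with
\begin{equation}\label{eq:tilt}
\nabla\Lambda_m(p)=v,\qquad p\cdot v-\Lambda_m(p)\le\cL(x,v)+\beta/2.
\end{equation}

\emph{Step 2: change of measure.} Under $\widehat\PR$, let $Q_n$ start at $\lfloor nx\rfloor$ and jump at the rates $n\hat r_\xi(q_J)$, where
\[
\hat r_\xi(z)=r_\xi(x,z)\,e^{p\cdot\xi}f_m(z+\xi_J)/f_m(z).
\]
Then $\sum_\xi\hat r_\xi(z)=\Lambda_m(p)+\sum_\xi r_\xi(x,z)$. The $J$-component is an irreducible chain on $D_m$, whose stationary law is proportional to the product of the left and right Perron vectors. The stationary velocity of the other components is therefore $\nabla\Lambda_m(p)=v$.

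By the ergodic theorem, there are events of $\widehat\PR$-probability tending to one on which $\sup_{t\le\tau}|X_n(t)-x-tv|=o(1)$ and at most $Cn\tau$ jumps occur. Let $\beta'>0$. If $\tau$ is small and $n$ is large, then by \eqref{eq:conv} we have on these events
\[
r^n_\xi(q)\ge e^{-\beta'}r_\xi(x,q_J),\qquad\sum_\xi r^n_\xi(q)\le\sum_\xi r_\xi(x,q_J)+\beta'
\]
at every visited state $q$. The factors $f_m$ in the likelihood ratio telescope, so on these events
\[
\frac1n\log\frac{\dd\PR}{\dd\widehat\PR}\ge-\tau\big(p\cdot v-\Lambda_m(p)\big)-(C+1)\tau\beta'-o(1).
\]
Choose $\beta'$ with $(C+1)\beta'\le\beta/2$ and use \eqref{eq:tilt}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\gamma:[0,T]\to U$ satisfy $A(\gamma)<\infty$, and let $\eps>0$. Then
\begin{equation}\label{eq:lower}
\lim_{\delta\downarrow0}\liminf_n\frac1n\log\inf_{|y-\gamma(0)|\le\delta}\PR_{0,y}\big[\|X_n-\gamma\|_{0,T}<\eps\big]\ge-A(\gamma).
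\end{equation}
\end{proposition}

\begin{proof}
Define
\[
b(s,t)=-\lim_{\eta\downarrow0}\lim_{\delta\downarrow0}\liminf_n\frac1n\log\inf_{|y-\gamma(s)|\le\delta}\PR_{s,y}\big[\|X_n-\gamma\|_{s,t}<\eps,\ |X_n(t)-\gamma(t)|\le\eta\big].
\]
By the Markov property, $b$ is subadditive over adjacent intervals. Lemma \ref{lem:steer} and Jensen's inequality give
\[
b(s,t)\le C\int_s^t\ell(|\dot\gamma|)
\]
on short intervals, and hence on all intervals. The integral is finite. Indeed, $\oH(x,p)\le Ce^{C|p|}$ on compact sets, which implies $\ell(|v|)\le C(1+\cL(x,v))$.

Let $F=b(0,\cdot)$. Then $F(0)=0$, and $F(t)-C\int_0^t\ell(|\dot\gamma|)$ is non-increasing. So $F$ is differentiable almost everywhere and $F(T)\le\int_0^TF'\,\dd t$. It remains to show that
\[
\limsup_{\tau\downarrow0}\,b(t,t+\tau)/\tau\le\cL(x,v)
\]
whenever $t\in(0,T)$, $x=\gamma(t)$ and $v=\dot\gamma(t)$ exists.

Fix $\beta\in(0,1/2)$ and split $[t,t+\tau]$ into three parts. During time $\beta\tau$, move to $\lfloor nx\rfloor/n$ by Lemma \ref{lem:steer}. As $\delta\downarrow0$, this costs at most $C\beta\tau$. During time $(1-2\beta)\tau$, follow the velocity $v$ by Lemma \ref{lem:line}. In the remaining time $\beta\tau$, move to $\lfloor n\gamma(t+\tau)\rfloor/n$ by Lemma \ref{lem:steer}. The distance to be covered is $2\beta\tau|v|+o(\tau)$.

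For small $\tau$, all three parts stay within $\eps$ of $\gamma$, and we obtain
\[
b(t,t+\tau)\le\tau\big[\cL(x,v)+\beta+C\beta\,\ell(2|v|+1)\big].
\]
Let $\beta\downarrow0$.
\end{proof}

\subsection{Synthesis}

The last ingredient moves paths into $U$.

\begin{lemma}\label{lem:shift}
Let $B\subseteq E$ be compact and $\theta\in(0,1)$. There is a function $\omega\ge0$ with $\omega(\delta)\to0$ as $\delta\downarrow0$ such that, for small $\delta$, $x\in B$ and all $\xi,z,s,v$,
\begin{align}
r_\xi(x,z)[e^{\theta s}-1]&\le\theta\, r_\xi(x+\delta e_S,z)[e^s-1]+\omega(\delta),\label{eq:young}\\
\theta\,\cL(x+\delta e_S,v)&\le\cL(x,v)+|\cT|\,\omega(\delta).\label{eq:shiftL}
\end{align}
\end{lemma}

\begin{proof}
Write $r$ and $r'$ for the two rates in \eqref{eq:young}. By Condition \ref{cond:model}(d) and continuity, $r\le r'/\kappa$, and $r'-r\to0$ uniformly. We may assume that $r'>0$. Young's inequality gives
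\[
re^{\theta s}\le\theta r'e^s+(1-\theta)\,r\,(r/r')^{\theta/(1-\theta)}.
\]
So \eqref{eq:young} holds with the error $\theta r'-r+(1-\theta)r(r/r')^{\theta/(1-\theta)}$. For any $\eta>0$, this tends to zero uniformly where $r\ge\eta$, and it is at most $C\eta+o(1)$ elsewhere. This proves \eqref{eq:young}.

If $\phi$ is a corrector at $x+\delta e_S$, then $\theta\phi$ is a corrector at $x$ that is constant in the coordinates in $S$. Thus \eqref{eq:young} yields $\oH(x,\theta p)\le\theta\,\oH(x+\delta e_S,p)+|\cT|\omega(\delta)$. Taking Legendre transforms gives \eqref{eq:shiftL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
We first extend \eqref{eq:lower} to every $\gamma:[0,T]\to E$ with $I_0(\gamma(0))+A(\gamma)<\infty$. For $\sigma>0$, the path $\gamma+\sigma e_S$ lies in $U$. By \eqref{eq:shiftL}, $\limsup_{\sigma\downarrow0}A(\gamma+\sigma e_S)\le A(\gamma)$. Under either hypothesis of the theorem, Lemma \ref{lem:steer} moves the process from $y$ near $\gamma(0)$ to $y+\lfloor n\sigma\rfloor e_S/n$ in time $\sigma$, at cost $C\sigma$. From there we apply Proposition \ref{prop:lower} to $\gamma+\sigma e_S$. Since $\gamma$ is uniformly continuous, \eqref{eq:lower} follows as $\sigma\downarrow0$.

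Together with Proposition \ref{prop:upper} and the large deviations of $X_n(0)$, this shows that the upper and lower limits of $n^{-1}\log\PR[\|X_n-\gamma\|_{0,T}<\eps]$ both tend to $-I_0(\gamma(0))-A(\gamma)$ as $\eps\downarrow0$. The same holds for the process $\widetilde X_n$ that interpolates linearly between jumps, because $|\widetilde X_n-X_n|\le C/n$.

Next, the $\widetilde X_n$ are exponentially tight in $C([0,T],E)$. The $X_n(0)$ are exponentially tight because $I_0$ is good. For large $n$, the process $\exp\{n\Upsilon(X_n(t))-n(c_\Upsilon+1)t\}$ is a supermartingale until $X_n$ leaves a given sublevel set of $\Upsilon$. This gives exponential compact containment. Within a compact set, the jumps are dominated by a Poisson process of rate $Cn$, which controls the modulus of continuity.

An exponentially tight sequence for which the upper and lower rates of small balls agree satisfies the large deviation principle, with this common value as a good rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. The Dawson-G\"artner theorem extends the result to $C(\bR^+,E)$. The contraction principle and exponential equivalence transfer it to $X_n$ on $D_E(\bR^+)$; see \cite[Theorems 4.6.1, 4.2.1 and 4.2.13]{DZ}.
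\end{proof}

\section{Proofs for the examples}\label{sec:examples}

\begin{lemma}\label{lem:order}
For the generating set \eqref{eq:HK} we have $\cH^-\le\oH\le\cH^+$.
\end{lemma}

\begin{proof}
Linear correctors give the second inequality. For the first, let $\phi$ be a corrector for which the supremum in \eqref{eq:cell} is $c$. Along a subsequence, the functions $w_k(z)=\phi(kz)/k$ on $k^{-1}\bN^J$ converge locally uniformly to a Lipschitz function $w$.

Let $w-f$ have a strict local minimum at $z$. Then $w_k-f$ attains its minimum over a fixed neighbourhood at lattice points $z_k\to z$. For each possible jump $\xi$ we get
\[
\phi(kz_k+\xi_J)-\phi(kz_k)\ge\nabla f(z)\cdot\xi_J-o(1).
\]
Thus $\cH_{J(z_k)}(x,p+\nabla f(z))\le c+o(1)$, and $J(z_k)\subseteq J(z)$ for large $k$. So $w$ is a $c$-profile.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

Fix $x$ and let $J=J(x)$. By Condition \ref{cond:single}, a jump with $r_\xi(x)>0$ has either $\xi_J\ge0$ or exactly one negative entry in $J$, which equals $-1$. So we can take $R=1$, and the decomposition of Proposition \ref{prop:additive} holds with
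\[
g_i(\nu)=\sum_{\xi:\,\xi_i<0}r_\xi(x)\big[e^{(p+\nu)\cdot\xi}-1\big].
\]

\begin{proof}[Proof of (a)]
We verify Condition \ref{cond:HJ}. Let $x\in U$. Communication far from the boundary shows that each $\pm e_j$ is a sum of jumps with $r_\xi(x)>0$. So every $p\ne0$ has $p\cdot\xi>0$ for one of these jumps, which gives (a).

If $J\ne\emptyset$, communication at $z=0$ provides a jump with $r_\xi(x)>0$ and $0\ne\xi_J\ge0$. This jump occurs in every $\cH_K$ with $K\subseteq J$. Taking $\nu=te_J$ with $t\to\infty$ gives (b). Part (c) follows from immigration and \eqref{eq:young}.

Proposition \ref{prop:additive} now gives $\cH^-=\cH^+$ on $U\times\bR^d$, and Theorem \ref{thm:criterion}(a) applies.
\end{proof}

\begin{proof}[Proof of (b)]
Let $x\in E$, and let $\phi$ be a corrector for which the supremum in \eqref{eq:cell} is $c$. Add $\eps>0$ to the rates $r_{\pm e_i}(x)$, $i\in J$. This raises the supremum by at most $C\eps$ and lowers $\cH^+(x,p)$ by at most $2d\eps$. Lemma \ref{lem:order} and Proposition \ref{prop:additive} involve only the rates at $x$, and they apply to the modified rates. Hence $\cH^+(x,p)\le c+(C+2d)\eps$. Letting $\eps\downarrow0$ gives $\cH^+\le\oH$. The reverse inequality is in Lemma \ref{lem:order}.
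\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

Because of immigration and harvesting, Conditions \ref{cond:model} and \ref{cond:HJ} hold with $S=\emptyset$ and $R=1$, and so does \eqref{eq:harvest}.

\begin{proof}[Proof of (a)]
By Theorem \ref{thm:criterion} and Lemma \ref{lem:order}, it suffices to show that $\cH^-=\cH^+$. Proposition \ref{prop:additive} applies except, after relabelling, when $\xi=-e_1-e_2$ and $\{1,2\}\subseteq J=J(x)$. In that case take $p_J=0$, and write $b_i=r_{-e_i}(x)$ and $r=r_\xi(x)$. With $g_i=b_i[e^{-\nu_i}-1]$ and $g_{12}=r[e^{-\nu_1-\nu_2}-1]$ we have
\begin{equation}\label{eq:pair}
\cH_\emptyset(x,p+\nu)-\cH_K(x,p+\nu)=\sum_{i\in K}g_i+g_{12}\,\mathbf 1\{K\cap\{1,2\}\ne\emptyset\}.
\end{equation}

The functions $\alpha_i(s)=\log\frac{b_i+re^s}{b_i+r}$ are convex, increasing and $1$-Lipschitz, and they vanish at $0$. We have $g_1+g_{12}\ge0$ if and only if $\nu_1\le\alpha_1(-\nu_2)$, with the same cases of equality. Define
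\[
\psi_1(z)=\min_{s\ge0}\big\{\alpha_1(s)z_1-sz_2+s^2/2\big\},
\]
and define $\psi_2$ by exchanging the indices. The minimizers $s_1,s_2$ are unique and continuous in $z$, so $\psi_1$ and $\psi_2$ are $C^1$. Also $\psi_1+\psi_2\le-(z_1-z_2)^2/2$. Therefore
\[
f(z)=\psi_1(z)+\psi_2(z)-z_1^2z_2^2-\sum_{i\in J\setminus\{1,2\}}z_i^2
\]
satisfies $f(z)/|z|\to-\infty$ on $[0,\infty)^J$.

Let $w$ be a $c$-profile. Then $w-f$ attains its minimum at some $z$. The gradient $\nu=\nabla f(z)$ satisfies
\[
\nu_1\le\alpha_1(s_1)-s_2\le s_1-s_2,\qquad\nu_2\le\alpha_2(s_2)-s_1\le s_2-s_1.
\]
Hence $\alpha_1(-\nu_2)\ge\alpha_1(s_1)-s_2\ge\nu_1$, that is, $g_1+g_{12}\ge0$. If $z_1=0$, then $s_2=0$ and $(\nu_1,\nu_2)=(\alpha_1(s_1),-s_1)$, so equality holds. The same is true with the indices exchanged.

As $\nu_1+\nu_2\le0$, one of $g_1,g_2$ is non-negative. So $g_1+g_2+g_{12}\ge0$, with equality if $z_1=z_2=0$. For the remaining indices $g_i\ge0$, with equality if $z_i=0$.

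Thus \eqref{eq:pair} is non-negative for all $K\subseteq J$ and vanishes for $K\subseteq J(z)$. We conclude that $c\ge\cH_\emptyset(x,p+\nu)=\cH_\dagger(x,p+\nu)\ge\cH^+(x,p)$.
\end{proof}

\begin{proof}[Proof of (b)]
We may assume that $\xi_1=\xi_2=-1$ and $\xi_3\ne0$. Choose $x$ with $J(x)=\{1,2\}$, and $p=p_3e_3$ with $e^{p\cdot\xi}=8$. Put $g=e^{p_3}+e^{-p_3}-2$.

The function $\cH_\dagger(x,p+\nu)$ is convex and symmetric in $(\nu_1,\nu_2)$, so its minimum is attained where $e^{\nu_1}=e^{\nu_2}=t$. At such points
\[
\cH_\dagger(x,p+\nu)-g=2(t-1)+\max\Big\{0,\ \frac1t-1,\ \frac2t+\frac8{t^2}-3\Big\}.
\]
For $t\ge2$ this is at least $2$. For $t\le2$ it is at least $2t-5+2/t+8/t^2$, a convex function with value $2$ and slope $-1/2$ at $t=2$. Hence $\cH^+(x,p)\ge g+2$.

Now take the corrector given by $e^{\phi(z)}=2.1^{z_1+z_2}$, except that $e^{\phi}=1.98$ at $(1,0)$ and $(0,1)$. After subtracting $g$, the sum in \eqref{eq:cell} is at most
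\[
\begin{array}{ll}
2(1.98-1)=1.96&\text{at the origin},\\[2pt]
(2\cdot4.41+1)/1.98-3<1.96&\text{at $(1,0)$ and $(0,1)$},\\[2pt]
2\cdot2.1+1/2.1-3<1.68&\text{elsewhere on the axes},\\[2pt]
2\cdot2.1+2/2.1+8/4.41-5<1.97&\text{off the axes}.
\end{array}
\]
Therefore $\cH^-(x,p)\le\oH(x,p)\le g+1.97<\cH^+(x,p)$. By Theorem \ref{thm:criterion}(b), the comparison principle fails.

Finally, let $v$ be a subgradient of $\cH^+(x,\cdot)$ at $p$. Then $v_1=v_2=0$ and
\[
\cL_\dagger(x,v)=p\cdot v-\cH^+(x,p)<p\cdot v-\oH(x,p)\le\cL(x,v).
\]
The same holds at every point of the stratum of $x$. Follow $x+tv$ for a short time, and continue along a path of zero cost. Such a path exists because the good rate function of Theorem \ref{thm:LDP}, for a deterministic starting point, attains its infimum $0$. Since $\cL_\dagger\le\cL$, the resulting path has strictly smaller action for $\cL_\dagger$ than for $\cL$. Rate functions are unique, so for $X_n(0)=\lfloor nx\rfloor/n$ the large deviation principle does not hold with $\cL_\dagger$.
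\end{proof}

\end{document}
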